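\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bE}{\mathbf{E}}

\begin{document}

\title{The Least Radiation of a Charge Moving Faster\\
than Light in Empty Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lower bounds on the radiation of a charge $e$ that outruns light are
derived from Maxwell's equations alone, with no equation of motion or
dispersion law assumed. A point charge that advances along a line with
an arbitrarily varying speed and gains a distance $\Delta$ on light
radiates at least $Ce^{2}(\omega\Delta-\pi)$ per unit frequency at every
$\omega$ (with $c=1$). Here $C\ge 2/9$, and $C$ tends to the best
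possible value $2$ as the top speed approaches that of light. A body of
radius $a$ with arbitrary internal currents, moving at speed $v>1$,
radiates a mean power of at least $2e^{2}a^{-2}(v-1/v)$, and this
constant is optimal. A rigid spherical charge advancing along a line
with field energy at most $W$ can never gain more than $14a^{2}W/e^{2}$
on light.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{kob}, Kobelev considered particles whose energy depends on
their speed as
\begin{equation}\label{kobE}
E=E_{0}\sqrt{1+\frac{v^{2}}{\sqrt{(1-v^{2})^{2}+4a_{0}^{2}}}}
\end{equation}
(we use Gaussian units with $c=1$). Such a particle reaches $v=1$ at a
finite energy, estimated there as $10^{3}E_{0}$. Keeping the usual
electrodynamics, he argued that it would then emit radiation of the
Vavilov--Cherenkov type and speed up without limit. The radiation was
not derived from the field equations.

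It is known for particular bodies and motions. Sommerfeld \cite{som}
found the power $\frac94e^{2}a^{-2}(v-1/v)$ for a homogeneous rigid ball
in uniform motion. For a point charge in uniform motion the
Frank--Tamm formula \cite{ft} gives the energy
$e^{2}\omega(1-v^{-2})$ per unit frequency and length; a covariant form
is given in \cite{pfr}. Finite tracks and special accelerated motions
are treated in \cite{tamm,ak}, and specific Lorentz-violating theories
in \cite{liv}. For the analogous emission of sound, Fr\"ohlich and Gang
\cite{fg} proved, for a particular Hamiltonian at weak coupling, that
the particle slows to the wave speed.

These results do not say how much radiation is unavoidable. Waves from
different parts of a track or of a body can cancel, and below the speed
of light there are even accelerated motions with no radiation at all
\cite{goe}. The present paper bounds the radiation from below, first for
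every history of the speed along a line and then for every internal
structure of the body. We know of no earlier bounds of either kind.

We first fix the meaning of radiated energy. Let $Z=(\bE,\mathbf B)$, so
that the field energy is $W=\|Z\|^{2}/8\pi$ in the $L^{2}$ norm. Let
$U(t)$ be the unitary group of the two source-free curl equations; it
leaves longitudinal fields unchanged. Maxwell's equations give
\begin{equation}\label{duh}
U(-T)Z(T)-Z(0)=-4\pi S,\qquad S=\int_{0}^{T}U(-t)(\bj(t),0)\,dt .
\end{equation}
The energy radiated during $[0,T]$ is that of the transverse part,
\begin{equation}\label{R}
R=2\pi\|S_{\perp}\|^{2}=\frac1{4\pi^{2}}\int d^{3}k\,
\Big|\int_{0}^{T}\ee^{i|\bk|t}\,\hat{\bj}_{\perp}(\bk,t)\,dt\Big|^{2},
\end{equation}
where $\hat{\bj}=\int\bj\,\ee^{-i\bk\cdot\bx}d^{3}x$. This is the usual
total radiation if the charges are at rest before and after the
interval. Whatever they do at other times, and whatever incoming waves
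are present, (\ref{duh}) implies
\begin{equation}\label{tri}
\sqrt R\le\sqrt{W(0)}+\sqrt{W(T)} .
\end{equation}

\section{Vavilov--Cherenkov radiation at an arbitrarily varying speed}
\label{sec:speed}

Let a point charge move along the $z$ axis from $0$ to $L$ in a time
$T$, with $0\le\dot z\le V$, where $1<V\le\infty$. It may stop, and it
may cross the speed of light any number of times. Call $\Delta=L-T$ its
\emph{lead} over light. We prove that at every frequency $\omega>0$
\begin{equation}\label{main}
\frac{dR}{d\omega}\ \ge\ C_{V}\,e^{2}\,(\omega\Delta-\pi),\qquad
C_{V}=2\Big(\frac{V+1}{3V-1}\Big)^{2}\ \ge\ C_{\infty}=\frac29 .
\end{equation}

The idea is that the lead, counted in wavelengths, is a winding number.
The link between winding numbers and Fourier coefficients used below is
classical \cite{bn}, and the positivity argument is a variant of the
pointwise inequality of \cite{cc}. The closest mathematical results are
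the lower bounds of Heinz, Hall and Sheil-Small on the first Fourier
coefficients of monotone circle maps \cite{hhs}. We need a bound that is
linear in the lead and uniform in the length of the track.

Let $t(z)$ be the time at which $z$ is first reached, and put
$x=\omega z$, $\ell=\omega L$, $\varphi(x)=\omega t(z)$ and
$\sigma=1/V$. Then $\varphi(x)-\sigma x$ is nondecreasing, and (\ref{R})
becomes
\begin{equation}\label{spec}
\frac{dR}{d\omega}=\frac{e^{2}}{2\pi}\int_{-1}^{1}(1-\mu^{2})
|A(\mu)|^{2}d\mu,\qquad
A(\mu)=\int_{0}^{\ell}\ee^{i\varphi(x)-i\mu x}dx ,
\end{equation}
where $\mu$ is the cosine of the emission angle.

\emph{Reduction to a periodic problem.}
For $\Phi\in[\omega T,\omega T+2\pi)$, extend $\varphi$ from $[0,\ell)$
to the whole line by $\varphi(x+\ell)=\varphi(x)+\Phi$. The new jumps
are upward, so $\varphi-\sigma x$ is still nondecreasing. Expand
\[
f=\ee^{i\varphi}=\sum_{n}c_{n}\ee^{i\kappa_{n}x},\qquad
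\kappa_{n}=\frac{\Phi+2\pi n}{\ell},\qquad
c_{n}=\frac{A(\kappa_{n})}{\ell}.
\]
Writing $y_{+}=\max(y,0)$, we claim that
\begin{equation}\label{per}
\sum_{n}(1-\kappa_{n}^{2})_{+}|c_{n}|^{2}\ \ge\
C_{V}\Big(1-\frac\Phi\ell\Big).
\end{equation}
As $\Phi$ runs over its interval, the points $\kappa_{n}$ cover the real
line once. Integrating (\ref{per}) over $\Phi$ therefore gives
\[
\int_{-1}^{1}(1-\mu^{2})|A|^{2}d\mu\ \ge\ 2\pi C_{V}(\ell-\omega T-\pi),
\]
which is (\ref{main}). The sum in (\ref{per}) is finite, and mollifying
$\varphi$ preserves both the monotonicity condition and $\Phi$. It is
thus enough to prove (\ref{per}) for smooth $\varphi$ with
$\varphi'\ge\sigma$.

\emph{A filtered current that never vanishes.}
Put $\tau=(1+\sigma)/(3-\sigma)$, so that $C_{V}=2\tau^{2}$, and define
\[
M(\kappa)=(\kappa+1)_{+}+2\tau(\kappa-1)_{+}+\tau^{2}(\kappa-3)_{+},
\qquad F=\sum_{n}M(\kappa_{n})c_{n}\ee^{i\kappa_{n}x}.
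\]
We have $2\kappa_{+}=\kappa+|\kappa|$ and
$|\kappa|=\pi^{-1}\,\mathrm{p.v.}\!\int(1-\ee^{i\kappa y})y^{-2}dy$.
Hence, with $D=-i\,d/dx$ and any real $p$,
\[
2\bar f\,(D+p)_{+}f=\varphi'+p+\frac1\pi\,\mathrm{p.v.}\!\int
\frac{1-\ee^{ipy}f(x+y)\bar f(x)}{y^{2}}\,dy .
\]
Add these identities for $p=1,-1,-3$ with the weights
$1,2\tau,\tau^{2}$. The weights sum to $(1+\tau)^{2}$. The exponentials
sum to $\ee^{iy}(1+\tau\ee^{-2iy})^{2}$, whose modulus is
$(1+\tau)^{2}-2\tau(1-\cos2y)$. Since $|f|=1$,
\begin{align}
2\,\mathrm{Re}(\bar fF)&\ge(1+\tau)^{2}\sigma+1-2\tau-3\tau^{2}
+\frac{2\tau}{\pi}\int\frac{1-\cos2y}{y^{2}}\,dy\nonumber\\
&=(1+\sigma)(1+\tau)^{2}-4\tau^{2}=4\tau .\label{pos}
\end{align}
So $|F|\ge2\tau$ everywhere, and the phase of $F$ stays within $\pi/2$
of $\varphi$. Because $\bar fF$ is periodic, the phase of $F$ increases
by exactly $\Phi$ over one period.

\emph{The winding number.}
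For an integer $m\ge1$ consider, on the circle $\zeta=\ee^{2\pi ix/\ell}$,
\[
G=\ee^{i\kappa_{m}x}\bar F=\sum_{n}M(\kappa_{n})\bar c_{n}\,\zeta^{m-n}.
\]
This function has $|G|\ge2\tau$ and winding number
$(\kappa_{m}\ell-\Phi)/2\pi=m$. Extend it harmonically to the unit disc
as $h+\bar g$, with $h$ and $g$ holomorphic. The extension has degree
$m$ over each point $w$ with $|w|<2\tau$, so almost every such $w$ has
at least $m$ preimages at which the Jacobian is positive. The Jacobian
is $|h'|^{2}-|g'|^{2}\le|h'|^{2}$. Comparison of areas gives
$\int|h'|^{2}\ge m\pi(2\tau)^{2}$. For $h=\sum h_{j}\zeta^{j}$ the left
side is $\pi\sum j|h_{j}|^{2}$, and so
\begin{equation}\label{deg}
\sum_{n}(m-n)_{+}M(\kappa_{n})^{2}|c_{n}|^{2}\ \ge\ 4\tau^{2}m .
\end{equation}

This is trivially true for $m\le0$. Both sides are affine in $m$ between
consecutive integers, so it holds for all real $m$. Take
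$m=(\ell-\Phi)/2\pi$, for which $m-n=\ell(1-\kappa_{n})/2\pi$. Then
\[
\sum_{n}(1-\kappa_{n})_{+}M(\kappa_{n})^{2}|c_{n}|^{2}\ \ge\
4\tau^{2}(1-\Phi/\ell).
\]
The weight on the left vanishes for $|\kappa|\ge1$. For $|\kappa|<1$ it
equals $(1-\kappa)(1+\kappa)^{2}\le2(1-\kappa^{2})$. This proves
(\ref{per}), and with it (\ref{main}).

\emph{Accuracy of the bound.}
On a long track at the constant speed $V$, the Frank--Tamm formula gives
$(1+\sigma)e^{2}\omega\Delta$. No constant larger than $1+\sigma$ is
therefore possible in (\ref{main}), while
\[
\frac{C_{V}}{1+\sigma}=\frac{2(1+\sigma)}{(3-\sigma)^{2}}\ \ge\
1-\frac32(1-\sigma).
\]
Thus (\ref{main}) is asymptotically sharp as $V\to1$.

The bound cannot be obtained by integrating the Frank--Tamm formula
along the track. That integral is always at least $e^{2}\omega\Delta$,
and the true radiation can be smaller. For $V=\infty$, let $\varphi$ be
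a staircase with steps of length $d$ and height $\alpha$, where
$\alpha<d<2\pi-\alpha$. This is the limit of rapid hops separated by
pauses. Of its wave numbers $(\alpha+2\pi n)/d$, only $\alpha/d$ lies in
$[-1,1]$, and its weight is $4\alpha^{-2}\sin^{2}(\alpha/2)$. On a long
track, therefore,
\[
\frac1{e^{2}\omega\Delta}\frac{dR}{d\omega}\ \to\
\Big(1+\frac\alpha d\Big)\frac{4\sin^{2}(\alpha/2)}{\alpha^{2}},
\]
which tends to $8/\pi^{2}$ as $\alpha,d\to\pi$. The best constant for
unrestricted speed lies between $2/9$ and $8/\pi^{2}$.

\section{Radiation of a body with arbitrary internal structure}
\label{sec:body}

Now let $\rho$ and $\bj$ be any smooth densities that satisfy the
continuity equation and vanish outside the ball $|\bx-\br(t)|\le a$. Let
the net charge be $e$, and let $\int|\rho|\,d^{3}x\le Q$ for some
constant $Q$. The body may spin, deform, be magnetized and contain
charges of both signs. Put $v=|\dot{\br}|$. We prove two statements.

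(i) For uniform motion with $v>1$, and with no bound on the internal
currents,
\begin{equation}\label{unif}
\liminf_{T\to\infty}\frac RT\ \ge\
\frac{2e^{2}}{a^{2}}\Big(v-\frac1v\Big).
\end{equation}

(ii) Let $\br(t)$, $0\le t\le T$, be any $C^{1}$ path in space with
$v>1$ and $|\br(t)-\br(t')|>|t-t'|$ for $t\ne t'$. For any family of
bodies following it, with $e$ and $Q$ fixed and
$\int|\bj|\,d^{3}x\le Q$,
\begin{equation}\label{curv}
\liminf_{a\to0}\,a^{2}R\ \ge\
2e^{2}\int_{0}^{T}\Big(v-\frac1v\Big)dt .
\end{equation}

The constant $2$ is optimal in both. The proof compares the body with a
test source whose free field is uniform across the ball. This device is
the counterpart of Jones's constant-downwash criterion for wings of
least drag \cite{jones}.

\emph{The test field.}
Let $\chi$ be a smooth radial density of unit charge that vanishes for
$|\bx|\ge r_{0}$, where $r_{0}\ge1$. Define the matrix $\Gamma(\bx,s)$
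by letting $\Gamma\mathbf w$ be the electric part of
$U(s)(\chi\mathbf w,0)$. Its Fourier transform is
$\hat\chi(k)(P_{\perp}\cos ks+P_{\parallel})$, where $P_{\perp}$ and
$P_{\parallel}$ project across and along $\bk$. It is smooth, and it
vanishes for $|\bx|>r_{0}+|s|$ because the curl equations propagate at
unit speed. For $|\bv|=v>1$ the integral
\[
\bE_{\bv}(\bx)=\int_{-\infty}^{\infty}\Gamma(\bx+\bv s,s)\,\bv\,ds
\]
thus runs over a finite range.

Insert a factor $\ee^{-\epsilon s^{2}}$, pass to Fourier space and let
$\epsilon\to0$. The longitudinal term is confined to $\bk\cdot\bv=0$,
where $P_{\parallel}\bv=0$. The transverse term acquires the factor
$\pi\delta(\bk\cdot\bv-k)+\pi\delta(\bk\cdot\bv+k)$. Hence
\begin{equation}\label{steady}
\bE_{\bv}(\bx)=\frac1{8\pi^{2}}\int_{0}^{2\pi}d\vartheta\,
\frac{\bv-\bn}{v}\int_{-\infty}^{\infty}|k|\,\hat\chi(k)\,
\ee^{ik\bn\cdot\bx}dk ,
\end{equation}
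where $\bn(\vartheta)$ runs over the unit vectors with $\bn\cdot\bv=1$.
In particular,
\begin{equation}\label{self}
\int\chi\,\bv\cdot\bE_{\bv}\,d^{3}x=\frac{K_{\chi}}{2\pi}
\Big(v-\frac1v\Big),\qquad
K_{\chi}=\int_{0}^{\infty}k\,\hat\chi(k)^{2}dk .
\end{equation}

Consider the density
$\chi_{b}=\pi^{-2}b^{-2}(b^{2}-|\bx|^{2})^{-1/2}$ in the ball
$|\bx|<b$. Its projection on any plane is a uniform disc, so
$\hat\chi_{b}=2J_{1}(kb)/kb$. The standard integrals \cite{watson}
\[
\int_{0}^{\infty}J_{1}(kb)\cos ku\,dk=\frac1b\quad(|u|<b),\qquad
\int_{0}^{\infty}J_{1}(y)^{2}\frac{dy}y=\frac12
\]
show that $K_{\chi_{b}}=2/b^{2}$, and that the inner integral in
(\ref{steady}) equals $4/b^{2}$ throughout the ball. Fix $b>1$, and let
$\chi$ be the convolution of $\chi_{b}$ with a nonnegative radial
mollifier of radius less than $b-1$. Then
\begin{equation}\label{flat}
\bE_{\bv}(\bx)=\frac{1-v^{-2}}{\pi b^{2}}\,\frac{\bv}{v}
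\quad\text{for }|\bx|\le1,\qquad K_{\chi}\le\frac2{b^{2}} .
\end{equation}

\emph{Comparison with the body.}
Form $S^{*}$ as in (\ref{duh}) from the test current
$\bj^{*}=\dot{\br}\,a^{-3}\chi((\bx-\br)/a)$, and let $\bE^{*}(t)$ be
the electric part of $U(t)S^{*}$. Then
$\langle S,S^{*}\rangle=\iint\bj\cdot\bE^{*}d^{3}x\,dt$ and
$\|S^{*}\|^{2}=\iint\bj^{*}\cdot\bE^{*}d^{3}x\,dt$. By scaling,
\begin{equation}\label{scale}
a^{2}\bE^{*}(\br(t)+a\boldsymbol\xi,t)=
\int\Gamma\Big(\boldsymbol\xi+\frac{\br(t)-\br(t-as)}a,\,s\Big)
\dot{\br}(t-as)\,ds ,
\end{equation}
where $t-as$ ranges over the duration of the test current.

In both cases $|\br(t)-\br(t')|\ge(1+\delta)|t-t'|$ for some $\delta>0$;
in case (ii) this follows by compactness. For
$|\boldsymbol\xi|\le r_{0}$, only $|s|\le s_{0}=2r_{0}/\delta$ therefore
contributes to (\ref{scale}). So (\ref{scale}) is bounded, and except
within a time $as_{0}$ of the ends it equals
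$\bE_{\dot{\br}(t)}(\boldsymbol\xi)$. The equality is exact in case (i)
and holds up to a uniform $o(1)$ in case (ii). In case (i) we let the
test current run over $[-as_{0},T+as_{0}]$, so that the body sees an
exactly constant field during all of $[0,T]$.

Write $I=\int_{0}^{T}(v-1/v)\,dt$, and let $o(I)$ refer to $T\to\infty$
in case (i) and to $a\to0$ in case (ii). By (\ref{self}),
\begin{equation}\label{norm}
a^{2}\|S^{*}\|^{2}=\frac{K_{\chi}}{2\pi}I+o(I).
\end{equation}
The continuity equation gives
$\int\bj\,d^{3}x=\frac d{dt}\int\bx\rho\,d^{3}x$, and the last integral
differs from $e\br$ by at most $Qa$. Thus
$\int\bj\,d^{3}x-e\dot{\br}$ has a primitive of size at most $Qa$. In
case (i) its integral against the constant field is bounded. In case
(ii) it is itself bounded, so its integral against any fixed continuous
function of $t$ tends to zero. Using (\ref{flat}), we find
\begin{equation}\label{pair}
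a^{2}\langle S,S^{*}\rangle=\frac{eI}{\pi b^{2}}+o(I).
\end{equation}

The longitudinal part of $\langle S,S^{*}\rangle$ is $1/4\pi$ times the
Coulomb interaction between $\rho(T)-\rho(0)$ and the total change of
the test density. The potential of the latter is $O(1/a)$, so this part
is $O(Q/a)$, and (\ref{pair}) also holds for $S_{\perp}$. The
Cauchy--Schwarz inequality now gives
\[
a^{2}R\ \ge\ 2\pi a^{2}\,
\frac{\langle S_{\perp},S^{*}\rangle^{2}}{\|S^{*}\|^{2}}\ \ge\
\frac{2e^{2}}{b^{2}}I-o(I).
\]
Letting $b\to1$ proves (\ref{unif}) and (\ref{curv}).

For optimality, take $b<1$ and a mollifier of radius less than $1-b$.
The rigid density $ea^{-3}\chi((\bx-\br)/a)$ is then an admissible body,
and (\ref{norm}) gives $a^{2}R\le2e^{2}I/b^{2}+o(I)$. Let $b\to1$. The
limiting optimal density is proportional to $(a^{2}-|\bx-\br|^{2})^{-1/2}$
for every speed and every such path. Sommerfeld's ball radiates $9/8$ of
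the minimum.

\section{How far can a charge get ahead of light?}
\label{sec:lead}

Let a rigid body of any shape, with bounded density $\rho$ and net
charge $e\ne0$, be translated as in Section \ref{sec:speed}. Its
amplitude in (\ref{R}) is that of a point charge multiplied by
$\hat\rho(\bk)/e$. Put
\[
\eta(\omega)=\min_{|\bk|=\omega}|\hat\rho(\bk)|^{2},\qquad
K=\int_{0}^{\infty}\omega\,\eta(\omega)\,d\omega .
\]
Since $\eta$ is continuous and $\eta(0)=e^{2}$, we have $K>0$. The
Coulomb energy $W_{C}=(4\pi^{2})^{-1}\int|\hat\rho|^{2}k^{-2}d^{3}k$ is
at least $\pi^{-1}\int\eta\,d\omega$. Integration of (\ref{main})
therefore gives
\[
R\ \ge\ C_{V}(K\Delta-\pi^{2}W_{C}).
\]
Suppose that the field energy is at most $W$ at the two ends of the
interval. Then $W_{C}\le W$, and $R\le4W$ by (\ref{tri}). Hence, however
long the interval is,
\begin{equation}\label{lead}
\Delta\ \le\ \Big(\frac4{C_{V}}+\pi^{2}\Big)\frac WK\ <\ \frac{28\,W}K .
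\end{equation}

For a spherically symmetric body of radius $a$, Plancherel's formula
gives $K=2\pi\int\Sigma^{2}d^{2}x$, where $\Sigma$ is the density
projected on a plane. By Cauchy--Schwarz, $K\ge2e^{2}/a^{2}$, and so
\begin{equation}\label{lead2}
\Delta\ <\ 14\,a^{2}W/e^{2}.
\end{equation}
The linear dependence on $W$ cannot be improved. By (\ref{duh}) and
(\ref{norm}), a smooth spherical body set into uniform motion has
$W(T)\sim(1+1/v)K\Delta$ as $T\to\infty$.

A linear bound also holds if the body sometimes moves backwards,
provided $\dot z\ge-\beta$ with $0\le\beta<1$. Put
$\gamma=(1-\beta^{2})^{-1/2}$. In the coordinates $z'=\gamma(z+\beta t)$,
$t'=\gamma(t+\beta z)$ the motion is forward and has the lead
$\gamma(1-\beta)\Delta$. Write (\ref{spec}) as
$(e^{2}/2\pi)\int|Y|^{2}d\mu$, where
$Y=k_{\perp}\int\ee^{i\psi}dz$ and $\psi=\omega(t-\mu z)$. Both
$k_{\perp}$ and $\psi$ are invariant. Since
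$dz'=\gamma(1+\beta\mu)\,dz+\gamma\beta\,d\psi/\omega$, we have
$|Y'|\le2\gamma(|Y|+1)$. Integrate (\ref{main}) in the primed frame over
a band $\Omega\le\omega'\le2\Omega$ so low that $|\hat\rho|\ge|e|/2$ at
the corresponding unprimed wave vectors. The Jacobian between
$(\omega,\mu)$ and $(\omega',\mu')$ is bounded above and below. Hence
$R\ge c_{1}\Delta-c_{2}$, with positive constants that depend only on
$\rho$ and $\beta$.

In any theory where the sum of particle and field energies is conserved
and the particle energy is bounded below, $W$ is bounded for all time.
The lead is then at most a fixed length $\Delta_{\max}$, whatever the
dispersion law. This limits the reversal of time order discussed in
\cite{kob}, and it does so for accelerated motion too. An observer
moving along the axis with speed $0<u<1$ assigns to two events on the
world line the time difference
\[
\frac{T-uL}{\sqrt{1-u^{2}}}\ \ge\ -\frac{u\,\Delta_{\max}}{\sqrt{1-u^{2}}}.
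\]
A reversal is not excluded, but it cannot be made arbitrarily large by
lengthening the flight.

\section{Physical consequences}

a) The unending flight at $v>1$ described in \cite{kob} is impossible
for a rigid charged particle moving on a line, unless energy is supplied
without limit. Take a proton of radius $1$~fm, and allow the field all
of the $10^{12}$~eV that (\ref{kobE}) assigns to it at $v=1$. With
$e^{2}=1.44$~MeV~fm, (\ref{lead2}) gives $\Delta<10^{-8}$~m. The
derivation of (\ref{lead}) remains valid if the frequency integrals are
cut off anywhere. Keeping only photons below $10$~MeV, for which the
structure of the proton hardly matters, gives
$K\approx1.8\times10^{-3}$~MeV/fm and $\Delta<2\times10^{-5}$~m. A speed
of at least $v>1$ can be kept up only for a time $\Delta_{\max}/(v-1)$.

b) No internal mechanism can make a charged body radiationless in steady
flight at $v>1$. By (\ref{unif}), the best choice of spin, magnetization
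or screening layers within a given radius saves only one ninth of
Sommerfeld's loss. By (\ref{curv}), the same holds for a small body on a
curved path, such as a short arc of an accelerator orbit.

c) The bound (\ref{main}) also applies to ordinary particles in a
transparent nonmagnetic medium of index $n=n(\omega)$. There
(\ref{spec}) holds with $x=n\omega z$ and an extra factor $1/n$. For
$nV>1$ the same proof gives
\[
\frac{dR}{d\omega}\ \ge\ \frac{C_{nV}}{n}\,e^{2}\,
\big[\omega(nL-T)-\pi\big].
\]
The time of flight along a straight track thus guarantees a minimum
light yield. For $V=1$ and $n=1.33$ we have $C_{nV}\approx1.21$, against
the coefficient $1.75$ for uniform motion at the top speed.

\section{Conclusion}

The radiation proposed in \cite{kob} for one dispersion law is, for the
charged bodies and motions considered here, forced by Maxwell's
equations under every dispersion law. The main results are these.

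1. Every forward motion of a point charge along a line radiates at least
$C_{V}e^{2}(\omega\Delta-\pi)$ at each frequency. The constant is at
least $2/9$ with no speed limit, and it is asymptotically optimal as
$V\to1$.

2. The least mean power radiated in uniform motion by any body of radius
$a$ and charge $e$ is exactly $2e^{2}a^{-2}(v-1/v)$. The same law gives
the least radiation of a small body on any smooth path whose events are
mutually spacelike and whose speed exceeds that of light.

3. A rigid charge moving along a line with bounded field energy gains
only a bounded distance on light. The bound is linear in the energy,
and this order is optimal.

The treatment is classical and gives no bound for neutral bodies. We
have not determined the best constant in (\ref{main}) at a fixed $V>1$,
and we have not proved (\ref{lead}) for arbitrary paths in three
dimensions.

\end{document}
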